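\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{problem}{Problem}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ent}{\operatorname{H}}
\newcommand{\Inf}{\operatorname{I}}

\begin{document}

\title[Relatively bridge-addable classes]{On the probability that a random graph from a relatively bridge-addable class is connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C80; 05C05; 05C40}
\keywords{bridge-addable classes, spanning forests, connectivity, double counting}

\begin{abstract}
A class of spanning subgraphs of a host graph $G$ is bridge-addable in $G$ if it is closed under adding edges of $G$ between different components. We ask how small the probability can be that a random member of such a class is connected. McDiarmid and Weller gave a lower bound in terms of the edge expansion of $G$, and Chapuy and Perarnau found the optimal bound for complete hosts. We show that for all hosts of large edge-connectivity, with $n$ vertices and minimum degree $\delta$, the minimum is $\exp(-\Lambda(G)+o(n/\delta))$, where $\Lambda(G)$ is the maximum of an explicit quadratic function. For regular hosts, forests are asymptotically extremal, so the McDiarmid--Steger--Welsh conjecture extends to them. We also obtain the optimal constant in the bound of McDiarmid and Weller for dense hosts.
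\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A class of graphs is \emph{bridge-addable} if adding an edge between two components of one of its members always gives another member. McDiarmid, Steger and Welsh~\cite{MSW05} proved that a uniformly random graph on $\{1,\ldots,n\}$ from such a class is connected with probability at least $e^{-1}$. For forests, the probability tends to $e^{-1/2}$ by a theorem of R\'enyi~\cite{Renyi}, and it was conjectured in~\cite{MSW06} that this is asymptotically the worst case. After partial results in~\cite{BBG,AMR,KP}, the conjecture was proved by Chapuy and Perarnau~\cite{CP}.

McDiarmid and Weller~\cite{MW14,MW17} introduced a version in which only some edges are available. Let $G$ be a connected simple graph, the \emph{host}, with vertex set $V$ of size $n$. A nonempty set $\cA$ of spanning subgraphs of $G$ is \emph{bridge-addable in $G$} if $A+e\in\cA$ whenever $A\in\cA$ and $e$ is an edge of $G$ between two components of $A$. The basic example is the class $\cF(G)$ of all spanning forests. We write $P(\cA)$ for the proportion of connected graphs in $\cA$, and
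$$Q(G)=\min\{P(\cA):\cA\text{ is bridge-addable in }G\}.$$
Let $\partial(X)$ be the number of edges of $G$ between $X$ and $V\setminus X$. For unweighted hosts, the bound of McDiarmid and Weller amounts to
\begin{equation}\label{eq:MW}
Q(G)\ge e^{-1/\alpha}\qquad\text{if }\partial(X)\ge\alpha|X|(n-|X|)\text{ for all }X\subseteq V.
\end{equation}
They investigated how tight their bounds are, and studied random forests in balanced complete multipartite hosts for comparison. A gap remains already for $K_{m,m}$, where~\eqref{eq:MW} gives $e^{-2}$, while the probability for forests tends to $e^{-1}$. Their work thus leaves the following problem, which to our knowledge has only been solved for complete hosts.

\begin{problem}
Determine $Q(G)$ asymptotically. In particular, does the McDiarmid--Steger--Welsh conjecture extend to other hosts, and what is the best constant in~\eqref{eq:MW}?
\end{problem}

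We solve the problem in terms of the following invariant. Let $d_v$ be the degree of $v$ in $G$, let $\delta$ be the minimum degree, and set
$$\Phi(S)=\sum_{v\in S}\frac1{d_v}-\sum_{uv\in E(G[S])}\frac1{d_ud_v},\qquad \Lambda(G)=\max_{S\subseteq V}\Phi(S).$$

\begin{theo}\label{thm:main}
For every $\epsilon>0$ there is a $k$ such that every $k$-edge-connected graph $G$ with $n$ vertices and minimum degree $\delta$ satisfies
$$\Big|\log\frac1{Q(G)}-\Lambda(G)\Big|\le\frac{\epsilon n}{\delta}.$$
\end{theo}

If $\delta$ is linear in $n$ and the edge-connectivity tends to infinity, this says that $Q(G)\sim e^{-\Lambda(G)}$. In general, the inequality $2/(d_ud_v)\le d_u^{-2}+d_v^{-2}$ gives $\Lambda(G)\ge\Phi(V)\ge\frac12\sum_v1/d_v$. So the theorem determines $\log Q(G)$ asymptotically as soon as a positive proportion of the vertices have degree $O(\delta)$, however sparse the host is.

Large degrees alone would not suffice: if $G$ consists of two copies of $K_m$ joined by one edge, then $\Lambda(G)\to1$, but $P(\cF(G))\to\frac12e^{-1}$. The maximum over $S$ is needed as well. For $K_{a,b}$ with $a<b$, it equals $b/a$ and is attained by the larger side, not by $V$. A corresponding class consists of the forests that contain a fixed star with $a$ edges centred in the larger side, and it has $P(\cA)=(1+1/a)^{1-b}$.

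For hosts that are close to regular, the conjecture of McDiarmid, Steger and Welsh carries over.

\begin{theo}\label{thm:regular}
Consider a sequence of hosts $G$ whose edge-connectivity tends to infinity and whose maximum degree $\Delta$ satisfies $\Delta/\delta\to1$. Then both $Q(G)$ and $P(\cF(G))$ are equal to
$$\exp\Big(-(1+o(1))\frac{n}{2\delta}\Big).$$
\end{theo}

The case $G=K_n$ is the theorem of Chapuy and Perarnau, which we do not use. One might now guess that the exponent in~\eqref{eq:MW} can always be halved. This is false for every $\alpha<1$. The correct exponent is
$$\lambda(\alpha)=\begin{cases}(1-\alpha)/\alpha&\text{if }0<\alpha\le\frac13,\\[2pt] (1+\alpha)^2/(8\alpha^2)&\text{if }\frac13\le\alpha\le1.\end{cases}$$

\begin{theo}\label{thm:dense}
Fix $\alpha\in(0,1]$. If $\delta\ge(\alpha-o(1))n$ and the edge-connectivity of $G$ tends to infinity, then
$$Q(G)\ge e^{-\lambda(\alpha)}-o(1).$$
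In particular, this holds under the hypothesis of~\eqref{eq:MW} as $n\to\infty$. There are hosts with $Q(G)\to e^{-\lambda(\alpha)}$ for which $\partial(X)\ge(\alpha-o(1))|X|(n-|X|)$ holds uniformly in $X$.
\end{theo}

Our argument resembles the double counting by which Wagner~\cite{Wagner} found the probability that a random subtree of a dense graph is spanning. He compares the number of ways to attach the missing vertices, which is governed by the degrees of the host, with the number of ways to detach them again, which is governed by the leaves of the spanning tree. A count of the same kind underlies~\cite{MSW05}. We apply such a count to one pendant subtree at a time. From~\cite{CP} we take the idea of passing to supermultiplicative weights on trees and then using the fact that a tree has one more vertex than it has edges.

The argument in~\cite{CP} sorts forests by the numbers of pendant trees of each shape. In a general host, this is not enough, because it matters where these trees are. We condition instead on the pendant trees at a small random set of vertices. This makes the relevant events almost independent, and it rarely interferes with the addition of an edge. The decorrelation device comes from information theory, see Montanari~\cite{Montanari} and Raghavendra and Tan~\cite{RT}.

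The lower bound for $Q(G)$ is proved in Sections~\ref{sec:large} and~\ref{sec:small}, which deal with large and small components respectively. Section~\ref{sec:extremal} contains the matching construction. Theorems~\ref{thm:regular} and~\ref{thm:dense} are derived in Section~\ref{sec:hosts}, and we close with some corollaries.

\section{Large components}\label{sec:large}

We begin with a reduction that goes back to Balister, Bollob\'as and Gerke~\cite{BBG}.

\begin{lemma}\label{lem:forests}
The minimum $Q(G)$ is attained by a class of forests.
\end{lemma}

\begin{proof}
Take an optimal class, and partition it according to the set of edges that lie on cycles. Every part is bridge-addable in $G$, so we may assume that this set is the same set $Y$ for all members. Fix a maximal acyclic subset $Y'$ of $Y$, and replace $Y$ by $Y'$ in every member. This map is injective, produces forests, and preserves the vertex sets of the components. It also commutes with adding an edge between two components. Its image is therefore a class as required.
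\end{proof}

Deleting an edge $e$ from a forest splits one component into two trees, which we call the \emph{sides} of $e$. Two sides within the same component, of possibly different edges, are disjoint, are nested, or together cover the component. We often identify a tree with its vertex set. We will use the elementary inequalities
\begin{equation}\label{eq:cuts}
\partial(X\triangle Y)\le\partial(X)+\partial(Y),\qquad\text{and}\qquad\partial(X)\ge|X|\delta/2\quad\text{if }|X|\le\delta/2.
\end{equation}

\begin{lemma}\label{lem:large}
Let $G$ be $k$-edge-connected, and let $r$ be a positive integer with $\delta\ge4r$. Let $\cA$ be a class of forests that is bridge-addable in $G$, and in which all components have more than $r$ vertices. Then $P(\cA)\ge e^{-\beta}$, where
$$\beta=\Big(\frac{24r}{k}+\frac8r\Big)\frac n\delta.$$
\end{lemma}

\begin{proof}
Let $F$ be any spanning forest of $G$. Call a side \emph{admissible} if both sides of its edge have more than $r$ vertices. We claim that
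\begin{equation}\label{eq:admissible}
\sum_{X\text{ admissible}}\frac1{\partial(X)}\le\beta.
\end{equation}
There are fewer than $2n$ sides, so those with $\partial(X)\ge r\delta/4$ contribute at most $8n/(r\delta)$. Call the other admissible sides \emph{thin}. Each of them contributes at most $1/k$, so it suffices to show that there are at most $24rn/\delta$ thin sides.

By~\eqref{eq:cuts}, a thin side has more than $\delta/2$ vertices, and the symmetric difference of two thin sides has size less than $r$ or greater than $\delta/2$. Let $C$ be a component that contains a thin side, so that $|C|>\delta/2$, and choose a root in $C$. Let $\mathcal D$ be either the family of thin sides in $C$ that avoid the root, or the family of complements in $C$ of the thin sides that contain it. In both cases, any two members of $\mathcal D$ are disjoint or nested, all members have more than $r$ vertices, and the dichotomy for symmetric differences holds.

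Since $2r\le\delta/2$, the relation $|X\triangle Y|<r$ is an equivalence on $\mathcal D$. Equivalent members are nested, so every class has at most $r$ members. Choose one representative from each class. At most one of them has size at most $\delta/4$, and we discard it. Order the others by inclusion.
\begin{itemize}
\item The minimal ones are disjoint, so there are at most $4|C|/\delta$ of them.
\item The number of those that have two or more maximal proper subsets among the representatives is no greater.
\item If $X$ has exactly one such subset $Y$, then $|X\setminus Y|>\delta/2$. These differences are disjoint, so there are at most $2|C|/\delta$ such $X$.
\end{itemize}
Hence $|\mathcal D|\le r(10|C|/\delta+1)\le12r|C|/\delta$. Summing over both families and all components proves~\eqref{eq:admissible}.

Now let $a_j$ be the number of forests in $\cA$ with $j$ components. For every such forest $F$ with $j\ge2$, every component $X$ of $F$ and every edge $e$ of $G$ that leaves $X$, send the amount $1/\partial(X)$ from $F$ to $F+e$. Then $F$ sends $j$ in total, and by~\eqref{eq:admissible} no forest receives more than $\beta$. Thus $ja_j\le\beta a_{j-1}$, and $\sum_ja_j\le e^\beta a_1$.
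\end{proof}

\section{Small components}\label{sec:small}

Throughout this section, $L$ is a fixed positive integer, $t=2^LL$, and $\delta\ge8t$. The letter $K$ stands for a constant that depends only on $L$ and may change from one occurrence to the next. We write $x_+=\max(x,0)$.

Let $\cA$ be a class of forests that is bridge-addable in $G$. A component is \emph{small} if it has at most $2t$ vertices, and \emph{large} otherwise. Let $N(F)$ be the number of small components of $F$. We fix $\nu\in(0,1]$ and choose $F\in\cA$ at random with probability proportional to $\nu^{N(F)}$. Our goal is the following estimate.

\begin{prop}\label{prop:small}
We have
$$\frac{\Ex(N)}{\nu}\le\Lambda(G)+\Big(\frac9L+K\nu^{-1/2}\delta^{-1/4}\Big)\frac n\delta.$$
\end{prop}

If $F\in\cA$ and the edge $e$ of $G$ joins two components of $F$, then $\Prob(F)\le\Prob(F+e)$. If at least one of the two components is small, we even have
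\begin{equation}\label{eq:basic}
\Prob(F)\le\nu\,\Prob(F+e).
\end{equation}
A first application of double counting gives some rough bounds.

\begin{lemma}\label{lem:rough}
The following statements hold, where pairs are ordered pairs $(x,y)$ with $xy\in E(G)$.
\begin{enumerate}
\item The expected number of pairs with $x$ in a small component and $y$ in a different component is at most $2\nu n$.
\item The expected sum of $d_x$ over all vertices $x$ in small components is at most $4\nu n$.
\item The expected number of pairs with both $x$ and $y$ in small components is at most $K\nu n/\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(F,x,y)\mapsto(F+xy,x,y)$ is injective, and a forest has fewer than $2n$ oriented edges. So (1) follows from~\eqref{eq:basic}. A vertex $x$ in a component with at most $4t$ vertices has at least $d_x/2$ neighbours outside this component, which gives (2). The same argument with the inequality $\Prob(F)\le\Prob(F+e)$ shows that the expected number of vertices in components with at most $4t$ vertices is at most $4n/\delta$.

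In (3), pairs within one component contribute at most $2t\cdot4\nu n/\delta$ by (2). The other pairs are mapped to oriented edges in components with at most $4t$ vertices, so they contribute at most $8\nu n/\delta$.
\end{proof}

Let $\cT$ be the set of subtrees of $G$ that have at most $t$ vertices and only use vertices $v$ with $d_v\le L\delta$. We attach two random variables to each vertex.
\begin{itemize}
\item We let $\xi_x$ be the component of $F$ that contains $x$ if this component belongs to $\cT$. Otherwise, $\xi_x=*$.
\item Suppose that $v$ lies in a large component and is an end of an edge of $F$ whose side containing $v$ has at most $t$ vertices. Then we let $\zeta_v$ be this side. Otherwise, $\zeta_v=*$.
\end{itemize}
Two sides with at most $t$ vertices cannot cover a large component. Therefore, $\zeta_v$ is well defined, and the trees $\zeta_v$ that contain a given vertex are nested. In particular, every vertex lies in at most $t$ of them.

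A \emph{move} for $F$ is a pair $(x,y)$ with $xy\in E(G)$ such that $\xi_x\ne*$ and $y$ lies in a large component. Adding the edge $xy$ can only change $\zeta_u$ if $u\in\xi_x$ or $y\in\zeta_u$, hence for at most $2t$ vertices $u$.

Set $\eta=\delta^{-1/3}$. Let $w_1,w_2,\ldots$ be uniformly random vertices, independent of each other and of $F$, and let $\Pi_j=(w_i,\zeta_{w_i})_{i\le j}$. We write $\Ent$ for entropy and $\Inf$ for mutual information, both with natural logarithms.

\begin{lemma}\label{lem:pin}
There is an integer $j$ with $0\le j<\eta n$ such that
$$\sum_{x,v\in V}\Inf(\xi_x;\zeta_v\mid\Pi_j)\le Kn\delta^{-1/2}.$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rough}(2), the average of $\Prob(\xi_x\ne*)$ over all $x$ is at most $4/\delta\le\frac12$. At most $(tL\delta)^t$ trees in $\cT$ contain $x$, as one sees by growing them edge by edge. Concavity of the binary entropy function now gives $\sum_x\Ent(\xi_x)\le Kn(\log\delta)/\delta$. Moreover,
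$$\Ent(\xi_x\mid\Pi_j)-\Ent(\xi_x\mid\Pi_{j+1})=\frac1n\sum_v\Inf(\xi_x;\zeta_v\mid\Pi_j).$$
Sum this over all $x$ and over $0\le j<\lceil\eta n\rceil$. The left side telescopes, so for one of these $j$ the sum in the statement is at most $\eta^{-1}\sum_x\Ent(\xi_x)\le Kn\delta^{-2/3}\log\delta$.
\end{proof}

Fix this $j$ and put $\Pi=\Pi_j$. We write $\Prob'$ and $\Ex'$ for probability and expectation conditional on $\Pi$. A move is \emph{harmless} if it changes none of $\zeta_{w_1},\ldots,\zeta_{w_j}$, and \emph{harmful} otherwise. Given $F$, each move is harmful with probability at most $2t\eta$. A harmless move $(x,y)$ leaves $\Pi$ unchanged, so~\eqref{eq:basic} survives the conditioning:
\begin{equation}\label{eq:conditional}
\Prob'(F)\le\nu\,\Prob'(F+xy).
\end{equation}
For $T\in\cT$ and $v\in T$, define
$$\pi(T,v)=\Prob'(\zeta_v=T),\qquad z(T)=\min\Big(\frac{\Prob'(T\text{ is a component})}{\nu},\ \min_{u\in T}\frac{\pi(T,u)}{d_u}\Big).$$
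These are functions of $\Pi$. Since $\sum_T\pi(T,v)\le1$, we always have
\begin{equation}\label{eq:zbound}
\sum_{U\ni x}z(U)\le\frac1{d_x},\qquad\text{and hence}\qquad\sum_{y\in T}\ \sum_{x:\,xy\in E(G)}\ \sum_{U\ni x}z(U)\le tL\quad\text{for }T\in\cT.
\end{equation}
The next lemma shows that little is lost by taking the minimum in the definition of $z$.

\begin{lemma}\label{lem:loss}
We have
$$\Ex\sum_{U\in\cT}\Big(\frac{\Prob'(U\text{ is a component})}{\nu}-z(U)\Big)\le K\delta^{-1/3}\,\frac n\delta.$$
\end{lemma}

\begin{proof}
Let $h_v$ be the number of harmless moves of the form $(v,y)$. If $\xi_v=U$, each of them produces a forest with $\zeta_v=U$, from which $y$ and $F$ can be recovered. Thus~\eqref{eq:conditional} yields $\pi(U,v)\ge\nu^{-1}\Ex'(h_v\mathbf 1\{\xi_v=U\})$. The summand for $U$ is therefore at most
$$\sum_{v\in U}\frac1{\nu d_v}\,\Ex'\big((d_v-h_v)\mathbf 1\{\xi_v=U\}\big).$$
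When $\xi_v\ne*$, the difference $d_v-h_v$ counts the neighbours $y$ of $v$ that lie in a small component or for which $(v,y)$ is a harmful move. By parts (3) and (1) of Lemma~\ref{lem:rough}, the expectation in the statement is at most
$$\frac1{\nu\delta}\Big(\frac{K\nu n}{\delta}+2t\eta\cdot2\nu n\Big).\qedhere$$
\end{proof}

We now extend $z$ in the manner of~\cite{CP}. For $T\in\cT$, let $\omega(T)$ be the maximum of $\prod_iz(U_i)$ over all ways to split $T$ into trees $U_1,U_2,\ldots$ by deleting a possibly empty set of edges. Then $\omega\ge z$, and
\begin{equation}\label{eq:super}
\omega(T)\ge\omega(T_1)\,\omega(T_2)
\end{equation}
whenever $T_1$ and $T_2$ are the sides of an edge of $T$. Let $v\in T$. If $\omega(T)\ne z(T)$, then an optimal splitting has at least two pieces. One of them, $U$, avoids $v$ and is joined to the rest of $T$ by a single edge. In this case, we can write
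\begin{equation}\label{eq:peel}
T=T'+xy+U\quad\text{with}\quad v,y\in T',\quad x\in U,\quad\omega(T)\le\omega(T')z(U).
\end{equation}
For $s\le t$, let $R_v(s)$ be the sum of $\omega(T)$ over all $T\in\cT$ with $v\in T$ and $|T|\le s$. By~\eqref{eq:zbound} and~\eqref{eq:peel}, we have $R_v(s)\le1/d_v+tL\,R_v(s-1)$, so that
\begin{equation}\label{eq:Rbound}
R_v(t)\le K/\delta.
\end{equation}
The main step is to show that $K/\delta$ can essentially be replaced by $1/d_v$.

\begin{lemma}\label{lem:key}
We have
$$\Ex\sum_v\Big(R_v(t)-\frac1{d_v}\Big)_+\le K\nu^{-1/2}\delta^{-1/4}\,\frac n\delta.$$
\end{lemma}

\begin{proof}
Put $D(T,v)=(d_v\omega(T)-\pi(T,v))_+$, and let $D_s$ be the sum of $D(T,v)$ over all $T\in\cT$ with $|T|\le s$ and all $v\in T$. Since $\sum_T\pi(T,v)\le1$, the sum in the statement is at most $D_t/\delta$. So it suffices to show that $\Ex(D_t)\le K\nu^{-1/2}\delta^{-1/4}n$.

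If $\omega(T)=z(T)$, then $D(T,v)=0$ by the definition of $z$. Otherwise, choose a decomposition~\eqref{eq:peel} and set
\begin{align*}
a&=\Prob'(\xi_x=U)\,\Prob'(\zeta_v=T'),& b&=\Prob'(\xi_x=U,\ \zeta_v=T'),\\
\tilde a&=\nu z(U)\,\pi(T',v),& c&=\Prob'(\xi_x=U,\ \zeta_v=T',\ (x,y)\text{ is harmful}).
\end{align*}
Note that $\tilde a\le a$. If $\xi_x=U$ and $\zeta_v=T'$, then $(x,y)$ is a move, and it produces a forest with $\zeta_v=T$. Hence $\pi(T,v)\ge(b-c)/\nu$ by~\eqref{eq:conditional}, and it follows that
$$D(T,v)\le z(U)D(T',v)+\frac{(\tilde a-b)_+}{\nu}+\frac c\nu.$$
We sum over all $(T,v)$ with $|T|\le s$ and apply~\eqref{eq:zbound} to the first term. This gives
\begin{equation}\label{eq:recursion}
D_s\le tL\,D_{s-1}+\frac1\nu\sum(\tilde a-b)_++\frac1\nu\sum c.
\end{equation}
Here the two sums run over all tuples $(v,T',y,x,U)$ in which $T',U\in\cT$ are disjoint, $v,y\in T'$, $x\in U$ and $xy\in E(G)$. We estimate them separately.
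\begin{itemize}
\item For a given forest, each move $(x,y)$ occurs in at most $t$ of the events that define $c$, because $y$ lies in at most $t$ of the trees $\zeta_v$. So $\Ex\sum c\le t\cdot2t\eta\cdot2\nu n$ by Lemma~\ref{lem:rough}(1).
\item We have $(\tilde a-b)_+\le2\sqrt{\tilde a}\,|\sqrt a-\sqrt b|$, and $\sum\tilde a\le\nu tLn$ by~\eqref{eq:zbound}. For fixed $x$ and $v$, the numbers $b$ are values of the joint distribution of $(\xi_x,\zeta_v)$ under $\Prob'$, and the numbers $a$ are the corresponding values of the product of its marginals. Each value occurs for at most $t$ choices of $y$. Recall that $\sum_i(\sqrt{p_i}-\sqrt{q_i})^2\le\sum_ip_i\log(p_i/q_i)$ for any two probability distributions. Together with Lemma~\ref{lem:pin}, this shows that
$$\Ex\sum(\sqrt a-\sqrt b)^2\le t\sum_{x,v}\Inf(\xi_x;\zeta_v\mid\Pi)\le Kn\delta^{-1/2}.$$
The Cauchy--Schwarz inequality now gives $\Ex\sum(\tilde a-b)_+\le K\nu^{1/2}\delta^{-1/4}n$.
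\end{itemize}
Thus~\eqref{eq:recursion} implies $\Ex(D_s)\le tL\,\Ex(D_{s-1})+K\nu^{-1/2}\delta^{-1/4}n$. Since $D_0=0$, the lemma follows after $t$ steps.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $s=2^iL$ with $1\le i\le L$. A tree has one more vertex than it has edges, so
$$\sum_{|T|\le s}\omega(T)=\sum_vR_v(s)-\sum_{uv\in E(G)}\ \sum_{\substack{|T|\le s\\ uv\in E(T)}}\omega(T),$$
where all trees are taken from $\cT$. For a fixed edge $uv$, distinct pairs of disjoint trees $T_1\ni u$ and $T_2\ni v$, with at most $s/2$ vertices each, give distinct trees $T_1+uv+T_2$ in the inner sum. The total weight $\omega(T_1)\omega(T_2)$ of the intersecting pairs, summed over all edges, is at most
$$\sum_u\sum_{T_1\ni u}\omega(T_1)\sum_{x\in T_1}\sum_{T_2\ni x}t\,\omega(T_2)\le\frac{Kn}{\delta^2}$$
by~\eqref{eq:Rbound}. Using~\eqref{eq:super}, we obtain
$$\sum_{|U|\le L}z(U)\le\sum_{|T|\le s}\omega(T)\le\sum_vR_v(s)-\sum_{uv\in E(G)}R_u(s/2)R_v(s/2)+\frac{Kn}{\delta^2}.$$

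Put $r_v(s)=\min(R_v(s),1/d_v)$. The function $\sum_vr_v-\sum_{uv\in E(G)}r_ur_v$ is affine in each variable. Its maximum on the box $\prod_v[0,1/d_v]$ is therefore attained at a corner, and equals $\Lambda(G)$. Applying this to the numbers $r_v(s/2)$, we find that
$$\sum_{|U|\le L}z(U)\le\Lambda(G)+\sum_v\big(r_v(s)-r_v(s/2)\big)+\sum_v\Big(R_v(t)-\frac1{d_v}\Big)_++\frac{Kn}{\delta^2}.$$
Now average over the $L$ values of $i$. The first sum on the right telescopes, and its average is at most $n/(L\delta)$. Take expectations and apply Lemmas~\ref{lem:loss} and~\ref{lem:key}. The expected number of components that belong to $\cT$ and have at most $L$ vertices is then at most
$$\nu\Big(\Lambda(G)+\Big(\frac1L+K\nu^{-1/2}\delta^{-1/4}\Big)\frac n\delta\Big).$$
Every other small component has more than $L$ vertices or contains a vertex of degree greater than $L\delta$. By Lemma~\ref{lem:rough}(2), each of these two kinds contributes at most $4\nu n/(L\delta)$ to $\Ex(N)$.
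\end{proof}

We can now prove the first half of the main theorem.

\begin{proof}[Proof of the lower bound for $Q(G)$ in Theorem~\ref{thm:main}]
Let $G$ be $k$-edge-connected with $k\ge8t$, and note that $\delta\ge k$. By Lemma~\ref{lem:forests}, it suffices to consider a class $\cA$ of forests. Set $Z(\nu)=\sum_{F\in\cA}\nu^{N(F)}$. Then $Z(1)=|\cA|$, while $Z(0)$ counts the forests in $\cA$ without small components. These forests include all connected members of $\cA$, and they form a class to which Lemma~\ref{lem:large} applies with $r=2t$. Since $Z'(\nu)/Z(\nu)=\Ex(N)/\nu$, we can integrate the bound of Proposition~\ref{prop:small} over $\nu\in(0,1]$ to estimate $\log(Z(1)/Z(0))$. Altogether,
$$\log\frac1{P(\cA)}\le\Lambda(G)+\Big(\frac9L+Kk^{-1/4}+\frac{48t}{k}+\frac4t\Big)\frac n\delta.$$
The bracket is less than $\epsilon$ if we first choose $L$ and then $k$ sufficiently large.
\end{proof}

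\section{Extremal classes}\label{sec:extremal}

The remaining half of Theorem~\ref{thm:main} only requires large degrees. The construction generalises the example for $K_{a,b}$ in the introduction. We write $\kappa$ for the number of components of a forest.

\begin{prop}\label{prop:extremal}
If $G$ is connected and $\delta$ is sufficiently large, then there is a class $\cA$, bridge-addable in $G$, such that
$$\log\frac1{P(\cA)}\ge\Lambda(G)-48\,\delta^{-1/5}\,\frac n\delta.$$
\end{prop}

\begin{proof}
In this proof, $\eta=\delta^{-1/5}$. Select each vertex independently with probability $\eta$, and then add every vertex $v$ that has fewer than $\eta d_v/2$ selected neighbours. By the Chernoff bound, $v$ is added with probability at most $e^{-\eta\delta/8}\le\eta$. So there is a set $D$ of at most $2\eta n$ vertices such that each $v\notin D$ has at least $\eta d_v/2$ neighbours in $D$. As long as a dominating set does not induce a connected graph, two of its components can be merged by adding at most two vertices. We may therefore assume that $G[D]$ is connected and $|D|\le6\eta n$.

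Remove the vertices of $D$ from a set that maximises $\Phi$, and call the result $S$. Then $\Phi(S)\ge\Lambda(G)-6\eta n/\delta$. The set $W=V\setminus S$ contains $D$, so $G[W]$ is connected. Let $\cA$ consist of all spanning forests of $G$ that contain a fixed spanning tree of $G[W]$. Choose $F\in\cA$ with probability proportional to $\nu^{\kappa-1}$, where $0<\nu\le1$. As in the previous section,
\begin{equation}\label{eq:integral}
\log\frac1{P(\cA)}=\int_0^1\frac{\Ex(\kappa-1)}{\nu}\,d\nu.
\end{equation}

For $X\subseteq S$, let $G_X$ be the connected multigraph obtained from $G[W\cup X]$ by contracting $W$ to a single vertex. Let $\tau$ be its number of spanning trees, and let $(g_{uv})_{u,v\in X}$ be the inverse of its Laplacian with the row and column of $W$ removed. We use the all-minors matrix tree theorem~\cite{Chaiken}. It shows that $\tau g_{vv}$ spanning forests of $G_X$ have two components and separate $v$ from $W$, and that $\tau(g_{uu}g_{vv}-g_{uv}^2)$ spanning forests have three components and separate $u$, $v$ and $W$ from each other. If $uv$ is an edge, the second number also counts the forests with two components in which $uv$ belongs to the component that avoids $W$. We count vertices minus edges in this component, as in the classical formula of Liu and Chow~\cite{LC}. The number of spanning forests of $G_X$ with two components is thus
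$$\tau\Big(\sum_{v\in X}g_{vv}-\sum_{uv\in E(G[X])}(g_{uu}g_{vv}-g_{uv}^2)\Big).$$

From now on, $X$ is the random set of vertices of $S$ that lie in the same component of $F$ as $W$. Put $g_v=g_{vv}$ for $v\in X$, and $g_v=0$ for $v\in S\setminus X$. A member of $\cA$ with a marked component avoiding $W$ amounts to a set $X'\subseteq S$, a spanning forest of $G_{X'}$ with two components, and a spanning forest of $G[S\setminus X']$. Replacing the forest of $G_{X'}$ by a spanning tree gives the members of $\cA$ with $X=X'$ and removes one factor $\nu$. Consequently,
\begin{equation}\label{eq:green}
\Prob(v\notin X)=\nu\,\Ex(g_v),\qquad\frac{\Ex(\kappa-1)}{\nu}\ge\Ex\Big(\sum_{v\in S}g_v-\sum_{uv\in E(G[S])}g_ug_v\Big).
\end{equation}

It remains to show that $g_v$ is close to $1/d_v$. Since $g_{vv}$ is the effective resistance between $v$ and $W$, we have $g_v\le2/(\eta d_v)$. In particular, $\Prob(v\notin X)\le2/(\eta\delta)$. If $d'_v\ge\eta d_v/2$ denotes the number of neighbours of $v$ in $W\cup X$, it follows that $\Ex(d_v-d'_v)\le2d_v/(\eta\delta)$.

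For $v\in X$, the product $d'_vg_v$ is the expected number of visits to $v$ by a simple random walk on $G_X$ that starts at $v$ and stops at $W$. In each step, this walk stops with probability at least $\eta/2$ and moves to $v$ with probability at most $2/(\eta\delta)$. Hence $1\le d'_vg_v\le1+4/(\eta^2\delta)$. Writing
$$d_vg_v-1=\frac{d_v}{d'_v}(d'_vg_v-1)+\frac{d_v-d'_v}{d'_v}$$
for $v\in X$, we obtain
$$\Ex|d_vg_v-1|\le\frac8{\eta^3\delta}+\frac4{\eta^2\delta}+\Prob(v\notin X)\le\frac{14}{\eta^3\delta}.$$
Both $g_v$ and $1/d_v$ are at most $2/(\eta\delta)$. So the right side of the inequality in~\eqref{eq:green} differs from $\Phi(S)$ by at most
$$\Big(\frac1\delta+\frac2{\eta\delta}\Big)\sum_{v\in S}\Ex|d_vg_v-1|\le\frac{42n}{\eta^4\delta^2}=42\,\delta^{-1/5}\,\frac n\delta.$$
Inserting this in~\eqref{eq:integral} completes the proof of the proposition, and of Theorem~\ref{thm:main}.
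\end{proof}

\section{Regular hosts and dense hosts}\label{sec:hosts}

To see that the class of all forests is extremal in Theorem~\ref{thm:regular}, we need the numbers of pendant trees in a uniform spanning tree. They are supplied by the following result.

\begin{theo}[Nachmias and Peres~\cite{NP}]\label{thm:NP}
Consider a sequence of connected simple graphs, with $n$ denoting the number of vertices, and let $d\to\infty$. Suppose that all but $o(n)$ vertices have degree $(1+o(1))d$, and that the degree sum is $(1+o(1))dn$. Then the uniform spanning tree, rooted at a uniformly random vertex, converges locally to the Poisson$(1)$ branching process conditioned to survive.
\end{theo}

Deleting the first edge of the infinite path in the limit leaves an unconditioned Poisson$(1)$ tree at the root. For fixed $j$, the expected number of sides with $j$ vertices in the spanning tree is therefore $(q_j+o(1))n$, where $q_j=j^{j-1}e^{-j}/j!$. We also recall the classical identity $\sum_{j\ge1}q_j/j=\frac12$.

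\begin{proof}[Proof of Theorem~\ref{thm:regular}]
A set $S$ induces at least $\delta|S|-\Delta n/2$ edges, so
$$\Phi(S)\le|S|\Big(\frac1\delta-\frac\delta{\Delta^2}\Big)+\frac n{2\Delta}\le(1+o(1))\frac n{2\delta}.$$
By Theorem~\ref{thm:main}, it follows that $P(\cF(G))\ge Q(G)\ge\exp(-(1+o(1))n/(2\delta))$. We have to prove the matching upper bound for $P(\cF(G))$.

Fix $\nu\in(0,1]$ and a positive integer $t$, and choose $F\in\cF(G)$ with probability proportional to $\nu^{\kappa-1}$. As in Lemma~\ref{lem:rough}, the expected number of edges of $G$ between different components is at most $n$. Hence the expected number of vertices in components of size at most $\delta/2$ is at most $4n/\delta$, and $\Ex(\kappa)\le6n/\delta$.

Condition on the partition of $V$ into the components of $F$. Let $G'$ consist of the subgraphs of $G$ induced by the parts, together with a set $J$ of $\kappa-1$ edges of $G$ that connect them, chosen as a function of the partition. Then $F+J$ is a uniform spanning tree of $G'$. With probability $1-o(1)$, at most $n\sqrt\delta$ edges of $G$ are missing from $G'$, so Theorem~\ref{thm:NP} applies. Thus $F+J$ has on average $(q_j+o(1))n$ sides with $j$ vertices, for each $j\le t$.

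At most $2t\kappa$ of the sides with at most $t$ vertices contain an end of an edge of $J$. The others are sides in $F$, and at most $2t\kappa$ of those lie in components of $F$ with at most $2t$ vertices. So on average $F$ has at least $(q_j-o(1))n$ edges for which one side has $j$ vertices and the other has more than $t$.

Deleting such an edge multiplies the probability by $\nu$. It yields a forest with a marked component of size $j$, and each such pair arises at most $j\Delta$ times. The new forest also has a component with more than $t$ vertices, so at most $\kappa-1$ of its components can be marked. Therefore,
$$\frac{\Ex(\kappa-1)}\nu\ge\sum_{j\le t}\frac{(q_j-o(1))n}{j\Delta}.$$
Since $t$ is arbitrary, $\Ex(\kappa-1)/\nu\ge(1-o(1))n/(2\delta)$ for every fixed $\nu$. Formula~\eqref{eq:integral} holds for $\cF(G)$ as well, and Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
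Put $\rho=\delta/n$. For $S\subseteq V$, let $x_v=1/d_v$ and $\sigma=\sum_{v\in S}x_v$. Summing over the ordered pairs of equal or non-adjacent vertices of $S$, we have
$$\sum x_ux_v\le\sum_{v\in S}(n-d_v)x_v^2\le\Big(\frac1\rho-1\Big)\sigma.$$
It follows that
$$\Phi(S)=\sigma-\frac{\sigma^2}2+\frac12\sum x_ux_v\le\frac{1+\rho}{2\rho}\,\sigma-\frac{\sigma^2}2\le\frac{(1+\rho)^2}{8\rho^2}.$$
Now suppose that $\rho\le\frac13$. If $\sigma\le(1-\rho)/\rho$, then $\Phi(S)\le\sigma\le(1-\rho)/\rho$. For $\sigma\ge(1-\rho)/\rho$, the quadratic upper bound is decreasing in $\sigma$, and its value at $(1-\rho)/\rho$ is $(1-\rho)/\rho$. In all cases, $\Lambda(G)\le\lambda(\rho)$. The function $\lambda$ is continuous and decreasing, so Theorem~\ref{thm:main} gives the lower bound. The hypothesis of~\eqref{eq:MW} implies that both $\delta$ and the edge-connectivity are at least $\alpha(n-1)$.

For the construction, let $s=\max(1-\alpha,(1+\alpha)/2)$, $q=(\alpha-1+s)/s$ and $m=\lfloor sn\rfloor$. Take a binomial random graph with edge probability $q$ on a set $S$ of $m$ vertices. Add $n-m$ further vertices, each adjacent to all other vertices. With high probability, all degrees in the random graph and its second smallest Laplacian eigenvalue are $qm+o(n)$. The degrees of the vertices of $S$ in $G$ and the second smallest Laplacian eigenvalue of $G$ are then $n-m+qm+o(n)=(\alpha+o(1))n$. The eigenvalue bound implies $\partial(X)\ge(\alpha-o(1))|X|(n-|X|)$ for all $X$. Finally,
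$$\Phi(S)\to\frac s\alpha-\frac{qs^2}{2\alpha^2}=\lambda(\alpha),$$
and so $Q(G)\to e^{-\lambda(\alpha)}$ by Theorem~\ref{thm:main}.
\end{proof}

\section{Corollaries and final remarks}

Theorem~\ref{thm:regular} closes the gap for the hosts that were examined in~\cite{MW14,MW17}.

\begin{cor}
Fix $r\ge2$, and let $G$ be the complete $r$-partite graph with parts of size $m$. As $m\to\infty$, both $Q(G)$ and $P(\cF(G))$ tend to $e^{-r/(2r-2)}$.
\end{cor}

If $np/\log n\to\infty$, then the Chernoff bounds show that the random graph $G(n,p)$ has, with high probability, all degrees equal to $(1+o(1))np$ and edge-connectivity tending to infinity. We thus get a statement that holds simultaneously for all classes in a random host, including those that are chosen after the host has been revealed.

\begin{cor}
If $np/\log n\to\infty$, then $p\log Q(G(n,p))\to-\frac12$ in probability. In particular, $Q(G(n,p))\to e^{-1/(2p)}$ in probability for constant $p>0$.
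\end{cor}

By a theorem of Mader~\cite{Mader}, a connected vertex-transitive graph of degree $d$ is $d$-edge-connected. Hence our results also cover very sparse hosts such as hypercubes.

\begin{cor}
Let $G$ be a connected vertex-transitive graph with $n$ vertices and degree $d\to\infty$. In every class that is bridge-addable in $G$, the ratio of the number of all members to the number of connected members is at most $\exp((1+o(1))n/(2d))$. The ratio of the number of spanning forests of $G$ to the number of spanning trees is of this form.
\end{cor}

For sparse hosts, Theorem~\ref{thm:main} only determines the leading term of $\log Q(G)$, and we have not tried to optimise the error. Two settings are not covered at all: hosts of bounded degree, and the general edge weights that are allowed in~\cite{MW17}. It would also be interesting to know which classes come close to the minimum when the host is not regular.

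\end{document}
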